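\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\den}{\mathrm{den}}

\title{Asymptotically Optimal Completions of Partial Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n;H)$ be the least number of new vertices that always suffices to extend an $H$-packing of order $n$ to an $H$-design. F\"uredi, Riet and Tyomkyn found its order of magnitude. We prove an asymptotic formula for every graph $H$ that contains a cycle. For bipartite $H$ it is the maximum of two extremal functions, which we evaluate for even cycles, $K_{2,t}$ and $K_{3,3}$, among others. For every other $H$ we show that $f(n;H)/n$ tends to a computable algebraic number. This number is $r-2$ for $K_r$, which gives an asymptotic form of Lindner's conjecture for all block sizes. We also answer a question of F\"uredi, Riet and Tyomkyn by showing that $f(n;H)$ can exceed $\ex(n,H)/n$ by a power of $n$.
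\end{abstract}

\section{Introduction}

Let $H$ be a graph with $h$ vertices, $e$ edges and minimum degree $\delta\ge1$. An \emph{$H$-packing of order $n$} is a family of edge-disjoint copies of $H$ in $K_n$. It is an \emph{$H$-design} if the copies use every edge. Denote by $f(n;H)$ the least $k$ such that each $H$-packing of order $n$ is contained in an $H$-design of order at most $n+k$.

The best known instance is that of Steiner triple systems. There Bryant and Horsley \cite{BrHo} proved Lindner's conjecture, and so $f(n;K_3)=n+O(1)$. For larger cliques, Nenadov, Sudakov and Wagner \cite{NSW} gave bounds for packings with few blocks that are tight up to a constant factor. Sharp or asymptotically sharp results are available when the given packing is itself a design; see Dukes, Lamken and Ling \cite{DLL} for cliques and Horsley and Hoyte \cite{HoHo} for odd cycles.

Bipartite graphs need far fewer new vertices. F\"uredi and Lehel \cite{FuLe} showed that $f(n;C_4)\sim\sqrt n$. Call $H$ \emph{matching-friendly} if deleting some independent set from it leaves a graph of maximum degree exactly $1$. F\"uredi, Riet and Tyomkyn \cite{FRT} proved that $f(n;H)$ has the order of $\ex(n,H)/n$ for matching-friendly $H$, and of $\max\{\ex(n,H)/n,\sqrt n\}$ otherwise. In particular it is bounded for forests, so we shall assume that $H$ contains a cycle.

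Our purpose is to replace these orders of magnitude by asymptotic equalities. Put
\[D(n,H)=\max_{m\le n}\ \ex(m,H)/m.\]
This is $\Theta(\ex(n,H)/n)$ by \cite[Section 2]{FRT}. It equals $\ex(n,H)/n$ for infinitely many $n$, and is asymptotic to it whenever $\ex(n,H)\sim an^{\alpha}$.

\begin{theorem}\label{values}
For fixed $\ell\ge3$ and $t\ge2$,
\[f(n;C_{2\ell})\sim\frac{D(n,C_{2\ell})}{\ell-1},\qquad f(n;K_{2,t})\sim\sqrt{(t-1)n},\qquad f(n;K_{3,3})\sim\frac{n^{2/3}}4.\]
For fixed $\ell\ge1$ and $r\ge3$,
\[f(n;C_{2\ell+1})\sim n/\ell,\qquad f(n;K_r)\sim(r-2)n.\]
\end{theorem}

As far as we know, all cases except $C_4$ and $K_3$ are new. They come from a general formula, for which we need three definitions. We write $G\vee G'$ for the join of two graphs.

Let $H$ be bipartite. Define $\kappa(G)$ as the least $k$ for which $G\vee\overline{K_k}$ contains edge-disjoint copies of $H$ that leave fewer than $h$ edges of $G$ uncovered at each vertex. Next, a \emph{piece} is a non-empty graph obtained from an induced subgraph $H[S]$ by deleting its isolated vertices. Its \emph{cost} is the least value of $e(H-S)$ over all such $S$. Let $b(G)$ be the least total cost of an edge-decomposition of $G$ into pieces. The maxima over all graphs $G$ of order $n$ are denoted by $\kappa(n,H)$ and $b(n,H)$. The first has order $\ex(n,H)/n$. The second is $O(1)$ if $H$ is matching-friendly and $\Theta(n)$ if it is not.

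Now let $H$ have chromatic number $\chi\ge3$. A \emph{weighting} of a finite set assigns non-negative reals to its pairs and loops. A map $\phi$ from $V(H)$ to the set defines a weighting $\phi(H)$, which counts the edges sent to each pair or loop. Non-negative linear combinations of the weightings $\phi(H)$ are called \emph{feasible}. For $c\ge0$ and a probability vector $x=(x_1,\dots,x_{\chi-1})$, let $w=w_{x,c}$ be the weighting of $\{0,1,\dots,\chi-1\}$ with
\[w(00)=c^2/2,\quad w(0i)=cx_i,\quad w(ij)=x_ix_j,\quad w(ii)=0\qquad(i,j\ge1,\ i\ne j).\]
Let $c_H$ be the least $c>0$ such that $w_{x,c}$ is feasible for every $x$. We shall see that it exists. By Tarski's quantifier elimination it is algebraic and can be computed from $H$.

\begin{theorem}\label{main}
Let $H$ contain a cycle, and put
\[F(n)=\begin{cases}\max\bigl\{\kappa(n,H),\sqrt{2b(n,H)}\bigr\}&\text{if $H$ is bipartite,}\\ c_Hn&\text{otherwise.}\end{cases}\]
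Then $f(n;H)\sim F(n)$. Moreover, for $\epsilon>0$ and large $n$, each $H$-packing of order $n$ extends to an $H$-design of every order $N\ge n+(1+\epsilon)F(n)$ that satisfies the divisibility conditions of Section \ref{decomp}.
\end{theorem}

We can express $\kappa(n,H)$ through extremal numbers when deleting a vertex of minimum degree makes $H$ much easier to find. Let $(U,W)$ be a bipartition of $H$ and $v\in U$. Let $z(n,H-v)$ be the largest number of edges in a bipartite graph, with classes $A,B$ of size at most $n$, that has no copy of $H-v$ with $W$ in $A$ and $U\setminus\{v\}$ in $B$. We say that $H$ is \emph{critical} if $z(n,H-v)=o(\ex(n,H)/\log^2n)$ for some such choice with $\deg v=\delta$.

\begin{theorem}\label{critical}
If $H$ is critical, then
\[(1-o(1))\frac{\delta}{e-\delta}\cdot\frac{\ex(n,H)}n\le\kappa(n,H)\le(1+o(1))\frac{\delta}{e-\delta}\,D(n,H).\]
If $H$ is also $\delta$-edge-connected, then $\kappa(n,H)\sim\frac{\delta}{e-\delta}D(n,H)$.
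\end{theorem}

For general bipartite $H$ we have no such expression for $\kappa(n,H)$; see Section \ref{outlook}. Finally, it was asked in \cite{FRT} whether the term $\sqrt n$ ever affects the order of magnitude. It does, for a graph constructed by Janzer \cite{Ja}.

\begin{theorem}\label{friendly}
For every $\epsilon>0$ there is a cubic bipartite graph $H$ with $\ex(n,H)/n=O(n^{1/3+\epsilon})$ and $f(n;H)=\Theta(\sqrt n)$.
\end{theorem}

\section{Notation and basic tools}

Implicit constants depend on $H$ only, unless we indicate otherwise. A \emph{packing} in a graph is a family of edge-disjoint copies of $H$ in it, and the remaining edges form the \emph{uncovered graph}. In $G\vee K_k$ or $G\vee\overline{K_k}$ the vertices of $G$ are \emph{old} and the others are \emph{new}. An edge is \emph{old}, \emph{cross} or \emph{new} if it has two, one or no old ends, respectively. We always assume $|G|\ge2h$. A \emph{transversal} is a set of vertices that meets every edge.

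Let $\den(G)$ be the maximum of $e(G')/|G'|$ over the subgraphs $G'$ of $G$. It is subadditive under unions. By a theorem of Hakimi \cite{Hak}, $G$ has an orientation with all outdegrees at most $\lceil\den(G)\rceil$. An $H$-free graph of order $n$ has $\den(G)\le D(n,H)$. Since $H$ contains a cycle, $\ex(n,H)\ge n^{1+\Omega(1)}$; see \cite{Bo}.

Put $\gamma=1/h$. The next lemma is a form of the K\H{o}v\'ari--S\'os--Tur\'an bound.

\begin{lemma}\label{kst}
Let $H$ be bipartite, let $G$ be $H$-free and let $q\ge1$.
\begin{enumerate}
\item[(a)] If $G$ has a transversal of size at most $q$, then $\den(G)=O(q^{1-\gamma})$.
\item[(b)] If $e(G)=O(q^2)$, then $\den(G)=O(q^{1-\gamma/2})$.
\item[(c)] Only $O_\epsilon(1)$ vertices of $G$ have degree at least $\epsilon|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a set of $t$ vertices in an $H$-free graph of order $m$. There is no $K_{h,h}$, so $\sum_u\binom{|N(u)\cap T|}h\le(h-1)\binom th$. By convexity,
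\[\frac1m\sum_{u\in T}\deg u\le h+2tm^{-\gamma}\le h+2t^{1-\gamma}.\]
Applying this to the subgraphs of $G$ gives (a). Taking $t=\lceil2h/\epsilon\rceil$ gives (c). For (b), use (a) on subgraphs of order at most $q^{1+\gamma/2}$, and the bound on $e(G)$ on the others.
\end{proof}

We also use the theorems of Vizing and Gale--Ryser, Chernoff's inequality, and the regularity and counting lemmas, all in their textbook forms.

\section{Graph decompositions}\label{decomp}

Let $g$ be the greatest common divisor of the degrees of $H$; note that $g\mid2e$. A graph is \emph{$H$-divisible} if its number of edges is a multiple of $e$ and its degrees are multiples of $g$. The divisibility conditions in Theorem \ref{main} say that $K_N$ is $H$-divisible. They hold whenever $N\equiv1\pmod{2e}$. Removing copies of $H$ does not affect divisibility.

We quote three results. The first is Gustavsson's theorem, for a proof of which see Barber, K\"uhn, Lo and Osthus \cite{BKLO}.

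\begin{theorem}\label{gust}
There is $\epsilon_0=\epsilon_0(H)>0$ such that each sufficiently large $H$-divisible graph $G$ with minimum degree at least $(1-\epsilon_0)|G|$ decomposes into copies of $H$.
\end{theorem}

\begin{theorem}[Haxell and R\"odl \cite{HaRo}]\label{hr}
Suppose that the copies of $H$ in a graph of order $N$ have non-negative weights with sum $\nu$, and that the copies through any one edge have total weight at most $1$. Then the graph has a packing with at least $\nu-o(N^2)$ copies.
\end{theorem}

\begin{theorem}[Sauer and Spencer \cite{SaSp}]\label{ss}
Two graphs of order $m$ whose maximum degrees satisfy $2\Delta_1\Delta_2<m$ have edge-disjoint copies in $K_m$.
\end{theorem}

The following is a special case of a theorem whose proof is sketched in \cite[Section 3]{FRT}. We give a direct argument.

\begin{lemma}\label{bip}
Let $H$ be bipartite. There is a positive multiple $a_0$ of $g$ such that, for each multiple $a\ge a_0$ of $g$, some $K_{a,M}$ with $M\ge1$ decomposes into copies of $H$.
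\end{lemma}

\begin{proof}
The integer solutions $(n_x)_{x\in V(H)}$ of $\sum n_x\deg x=a$ form a translate of a fixed lattice of rank $h-1$. Hence the solution with all coordinates $a/(2e)$ is a rational convex combination of integer solutions within bounded distance of it. For large $a$ these are non-negative.

Let $|A|=a$ and consider two random experiments. In the first, pick a solution according to this convex combination. Then partition $A$ uniformly at random so that, for each $x$, there are $n_x$ blocks of size $\deg x$ with label $x$. Call the outcome a \emph{column}. In the second, pick one of the two classes of $H$ at random and inject it uniformly into $A$. For each $x$ in the other class, record the image of $N(x)$ with label $x$.

A given block with label $x$ occurs with probability $\frac a{2e}\binom a{\deg x}^{-1}$ in the first experiment and $\frac12\binom a{\deg x}^{-1}$ in the second. The ratio does not depend on the block. Clearing denominators, we get a list of columns and a list of injections that produce the same multiset of labelled blocks. Pairing off equal blocks extends the injections to homomorphisms from $H$ into the complete bipartite graph between $A$ and the columns. Together they use each edge exactly once.

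Identify $V(H)$ with $\mathbb Z_h$ and replace each column by $h$ clones indexed by $\mathbb Z_h$. Replace each homomorphism by $h$ maps, the $i$th of which sends $x$ to clone $x+i$ of its column. These maps are injective and give the decomposition.
\end{proof}

\section{Upper bound: outline of the proof}

Up to the end of Section \ref{torus}, $H$ is bipartite with classes $U$ and $W$. Let $G$ be the uncovered graph of the given packing. We have to decompose $G\vee K_k$.

\textbf{Step 1}: Two packings. By the definition of $\kappa$, all of $G$ except a graph of bounded degree can be covered without using new edges. In Section \ref{stars} we cover this remainder with a second packing that uses very few cross edges.

\textbf{Step 2}: Merging. In Section \ref{merge} we put both packings on essentially the same set of new vertices. This is why Theorem \ref{main} has a maximum rather than a sum.

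\textbf{Step 3}: Completing. Once the old edges are covered, the new vertices form a transversal. In Section \ref{complete} we finish with a negligible number of further vertices.

The lower bound follows in Section \ref{lower}, and $\kappa$ is evaluated in Section \ref{crit}. Non-bipartite graphs need a different argument, which occupies Sections \ref{weights} to \ref{nblower}.

\section{Stars and pieces}\label{stars}

Our first lemma is the star construction of \cite[Sections 5--7]{FRT}.

\begin{lemma}\label{star}
$\kappa(G)=O(\den(G)+1)$.
\end{lemma}

\begin{proof}
Fix $v\in U$ and let $s=\deg v$. Orient $G$ with outdegrees at most $d=\lceil\den(G)\rceil+1$. Remove copies of $K_{1,s}$ directed towards their centres for as long as possible, and then arbitrary copies of $K_{1,s}$. The remainder has maximum degree less than $s$. After the first phase all indegrees are less than $s$, so each vertex is a leaf of at most $d+s$ stars.

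Enlarge each leaf set to a set of size $|W|$ that avoids the centre, always adding a least used admissible vertex. There are at most $d|G|$ sets, and at least $|G|/2$ vertices are admissible each time. So each vertex ends up in $O(d)$ sets. Colour the stars with $O(d)$ colours so that the sets of one colour are disjoint, and take $|U|-1$ new vertices for each colour. Every star extends to a copy of $H$, with its centre as $v$, its set as $W$, and the new vertices of its colour as $U\setminus\{v\}$. These copies are edge-disjoint.
\end{proof}

Removing a copy of $H$ from $G$ cannot decrease $\kappa(G)$ or $b(G)$, so both maxima are attained by $H$-free graphs. Thus $\kappa(n,H)=O(D(n,H))$. If $G$ is $H$-free, each copy of $H$ in $G\vee\overline{K_k}$ has a new vertex. It therefore has at least $\delta$ cross edges and at most $e-\delta$ old ones. There are $kn$ cross edges, so
\begin{equation}\label{kappalow}
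\kappa(n,H)\ge\frac{\delta}{e-\delta}\left(\frac{\ex(n,H)}n-h\right)\ge n^{\Omega(1)}.
\end{equation}

A single edge is a piece of cost less than $e$, and the stars above are pieces of cost $0$. Hence $b(n,H)=O(n)$. After the stars are removed, at most $h$ matchings remain, by Vizing's theorem. If $H$ is matching-friendly, then some matching is a piece of cost $0$, so $b(n,H)=O(1)$. If it is not, then every piece in a matching has positive cost, so $b(n,H)\ge\lfloor n/2\rfloor/e$.

\begin{lemma}\label{piece}
For each $\epsilon>0$ there is $C_\epsilon$ with the following property. If $\Delta(G)<h$ and $k\ge(1+\epsilon)\sqrt{2b(G)}+C_\epsilon$, then $G\vee K_k$ has a packing that covers all old edges and in which every old vertex lies in $O(1)$ copies.
\end{lemma}

\begin{proof}
Take a cheapest decomposition into pieces, and sets $S_i\subseteq V(H)$ that attain their costs. Each vertex lies in fewer than $h$ pieces. Put the isolated vertices of each $H[S_i]$ on least used old vertices, as in the previous proof. Then each old vertex lies in the images of $O(1)$ sets $S_i$.

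Embed the graphs $H-S_i$ into $K_k$ one at a time, on unused edges. Each time, avoid the $O(1)$ new vertices of those earlier copies that share an old vertex with the present one. This keeps the cross edges distinct. The number of available edges is always at least
\[\binom k2-\frac{k^2}{2(1+\epsilon)^2}-O(k)>\ex(k,H),\]
provided that $C_\epsilon$ is large. So the embedding exists.
\end{proof}

\section{Merging two packings}\label{merge}

\begin{proposition}\label{cover}
Let $G$ have order $n$, where $n$ is large, and let $k$ be an integer with
\[k\ge\max\bigl\{\kappa(n,H),\ (1+\epsilon)\sqrt{2b(n,H)}+C_\epsilon\bigr\}.\]
Then for some $q=k+O(\log n)$ there is a packing in $G\vee K_q$ that covers all old edges.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be a packing in $G\vee\overline{K_k}$ whose uncovered old edges form a graph $G'$ with $\Delta(G')<h$. Let $\mathcal B$ be the packing in $G'\vee K_k$ given by Lemma \ref{piece}. The two can share only cross edges.

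A \emph{fan} is the set of edges of a copy in $\mathcal A$ at one of its new vertices, which is the \emph{centre} of the fan. Apply a uniformly random permutation of the new vertices to $\mathcal A$. Call a fan \emph{bad} if it now shares an edge with $\mathcal B$. This happens only if its centre is sent into a certain set of at most $C=O(1)$ vertices. The fans through a given old vertex have distinct centres. Hence, for $t\le k$, the probability that at least $t$ of them are bad is at most
\[\binom kt\frac{C^t}{k(k-1)\cdots(k-t+1)}=\frac{C^t}{t!}.\]
For $t=\lceil\log n\rceil$ this is less than $1/n$. Fix a permutation for which every old vertex lies in fewer than $t$ bad fans.

Colour the bad fans greedily with $O(\log n)$ colours, so that two fans get different colours if they share an old vertex or belong to the same copy. Add one more new vertex for each colour, and move the centre of each bad fan to the vertex of its colour. The copies in $\mathcal A$ have no new edges, so they remain copies of $H$. They are now edge-disjoint from each other and from $\mathcal B$.
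\end{proof}

\section{Completing the packing}\label{complete}

The idea of shrinking a transversal repeatedly is taken from \cite[Section 8]{FRT}. We arrange it so that the final order can be prescribed.

\begin{proposition}\label{finish}
There is $C=C(H)$ with the following property. Suppose that $G$ has a transversal of size at most $q$, where $q\ge1$, that $k\ge Cq^{1-\gamma}$, and that $G\vee K_k$ is $H$-divisible. Then $G\vee K_k$ decomposes into copies of $H$.
\end{proposition}

\begin{proof}
First, for a suitable $C_1$, any $C_1q^{1-\gamma}$ or more new vertices suffice to cover the old edges. Indeed, we may assume that $G$ is $H$-free. By Lemmas \ref{kst}(a) and \ref{star}, $O(q^{1-\gamma})$ new vertices reduce it to a graph of maximum degree less than $h$. This graph has at most $hq$ edges, so Lemma \ref{piece} covers it with $O(\sqrt q)$ more.

Choose $q_0$ so that $k':=\lceil2C_1k^{1-\gamma}\rceil\le k/2$ for all $k>q_0$. We claim that if $k\ge2C_1q^{1-\gamma}$, then $G\vee K_k$, divisible or not, has a packing whose uncovered graph has a transversal of size at most $q_0$. We use induction on $k$. If $k\le q_0$, just cover the old edges. Otherwise cover them in $G\vee K_{k-k'}$. The uncovered graph $G'$ has a transversal of size at most $k$, so the induction hypothesis applies to $G'\vee K_{k'}$.

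By Lemma \ref{bip}, taking a common multiple, there is $M$ such that $K_{a,M}$ decomposes for all multiples $a$ of $g$ with $a_0\le a\le a_0+q_0$. Set aside disjoint sets $X_1,X_2$ of new vertices, where $|X_1|=a_0$ and $|X_2|$ is a large constant multiple of $a_0$. If $C$ is large, we can apply the claim with the other new vertices. Let $T$ be the transversal that it gives.

A vertex $y\notin T\cup X_1\cup X_2$ now has uncovered neighbourhood $A_y\cup X_2$, where $X_1\subseteq A_y\subseteq X_1\cup T$. By divisibility, $g$ divides $|A_y|$. The edges at any $M$ vertices with the same set $A_y$ split into one $K_{|A_y|,M}$ and several copies of $K_{a_0,M}$, so they can be covered exactly. Remove such groups of vertices while possible. At most $q_0+a_0+2^{q_0}M$ vertices remain outside $X_2$, and each vertex of $X_2$ is adjacent to all other remaining vertices. As $X_2$ is large, Theorem \ref{gust} decomposes this graph.
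\end{proof}

Now take the least $k$ allowed in Proposition \ref{cover}, and apply Proposition \ref{finish} to the resulting uncovered graph. We obtain a design of every divisible order that is at least $n+k+O(k^{1-\gamma}+\log n)$. By \eqref{kappalow} the error term is $o(k)$. Since $\epsilon$ is arbitrary, the upper bounds in Theorem \ref{main} hold for bipartite $H$.

\section{Lower bound}\label{lower}

We first show that every $H$-free graph is an uncovered graph, up to a bounded number of vertices.

\begin{lemma}\label{realise}
Let $G$ be an $H$-free graph of large order $n$. There are a set $T$ of $O(1)$ vertices and an $H$-packing on $V(G)$ whose uncovered graph $L$ satisfies $L-T=G-T$.
\end{lemma}

\begin{proof}
Let $T_0$ be the set of vertices of degree at least $\epsilon_0n/4$. Its size is bounded by Lemma \ref{kst}(c). Let $T_1$ consist of $C$ other vertices, where $C$ is a large constant. Put $T=T_0\cup T_1$ and $Y=V(G)\setminus T$. Let $J$ be the join of the complement of $G[Y]$ with a clique on $T_1$.

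For $y\in Y$ choose $m_y\in\{1,\dots,g\}$ congruent to $\deg_Jy$ modulo $g$, and let $m=\sum m_y$. Delete fewer than $e$ edges inside $T_1$ so that $e(J)\equiv m\pmod e$. Then
\[\sum_{u\in T_1}\deg_Ju=2e(J)-\sum_{y\in Y}\deg_Jy\equiv m\pmod g.\]
So there are integers $m_u\equiv\deg_Ju\pmod g$, for $u\in T_1$, that sum to $m$ and differ pairwise by at most $g$. They satisfy $0\le m_u\le gn/C+g$.

By the Gale--Ryser theorem, a bipartite graph between $Y$ and $T_1$ with degrees $m_y$ and $m_u$ exists if, for each $j\ge1$, any $j$ of the $m_u$ sum to at most $\sum_y\min\{m_y,j\}$. For $j\ge g$ the latter sum is $m$. For $j<g$ it is at least $|Y|\ge g(gn/C+g)$. So such a graph exists. Deleting it from $J$ leaves a graph to which Theorem \ref{gust} applies, and its decomposition is the required packing.
\end{proof}

Complete this packing using at most $f(n;H)$ new vertices, and regard the vertices of $T$ as new too. We get a packing in $(G-T)\vee K_k$ that covers all old edges, where $k\le f(n;H)+O(1)$.

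The old edges of each copy, if there are any, form a piece whose cost is at most the number of new edges of that copy. Hence $b(G-T)\le\binom k2$. The edges of $G$ that meet $T$ split into stars of cost $0$ and $O(1)$ single edges. Therefore
\[b(G)\le k^2/2+O(1).\]

Next, discard the at most $k^2$ copies that contain a new edge. The others give a packing in $G\vee\overline{K_k}$. In $G$ it leaves uncovered the edges that meet $T$ and $O(k^2)$ more. By Lemmas \ref{kst}(b) and \ref{star},
\[\kappa(G)\le k+O(k^{1-\gamma/2}+1).\]
Choosing $G$ to attain first $b(n,H)$ and then $\kappa(n,H)$, we obtain $f(n;H)\ge(1-o(1))F(n)$. This proves Theorem \ref{main} for bipartite $H$.

\section{Critical graphs}\label{crit}

To match \eqref{kappalow}, nearly all of $G$ must be covered by copies of $H-v$ in such a way that the cross edges are shared evenly among the old vertices. We achieve this with a greedy algorithm controlled by an exponential potential, as in the multiplicative weights method.

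\begin{proposition}\label{balance}
Let $v\in U$ have degree $d$, and put $Z=\max_{m\le n}z(m,H-v)/m$. For $\epsilon>0$, every graph $G$ of order $n$ satisfies
\[\kappa(G)\le(1+\epsilon)^2\frac d{e-d}\,\den(G)+O_\epsilon(Z\log^2n).\]
\end{proposition}

\begin{proof}
Choose positive integers $s,t$ with $\frac d{e-d}<\frac st<(1+\epsilon)\frac d{e-d}$. For $w\in W$ put
\[\Delta_w=t\cdot\mathbf 1[w\in N(v)]-s\deg_{H-v}w.\]
Then $\sum_w\Delta_w=td-s(e-d)<0$. Hence $\sum_w\exp(\theta\Delta_w)\le|W|$ for some small $\theta>0$. Orient $G$ with outdegrees at most $a=\lceil\den(G)\rceil$, and let
\[\Lambda=\theta^{-1}\log(n+hn^2),\qquad k=\lceil(1+\epsilon)(sa+\Lambda)/t\rceil.\]

Give each old vertex $u$ an integer counter $y_u$, initially $0$. For as long as possible, choose a copy of $H$ on the unused edges of $G\vee\overline{K_k}$ such that
\begin{itemize}
\item $v$ is new and all other vertices are old;
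\item every edge of $H-v$ is directed away from $W$;
\item the vertices that represent $W$ have equal counters.
\end{itemize}
After each choice, if $u$ represents $w\in W$, replace $y_u$ by $\max\{0,y_u+\Delta_w\}$.

If the common value of the counters was $y$, then
\[\sum_{w\in W}\exp(\theta\max\{0,y+\Delta_w\})\le|W|+|W|\exp(\theta y).\]
So one step increases $\sum_u\exp(\theta y_u)$ by at most $h$. There are at most $n^2$ steps, and hence no counter ever exceeds $\Lambda$. On the other hand, if $j$ cross edges at $u$ have been used, then $y_u\ge tj-sa$. It follows that $j\le k/(1+\epsilon)$.

Thus, when the process stops, each old vertex still has a fixed positive proportion of its cross edges. A random choice gives a set $R$ of $O_\epsilon(\log n)$ new vertices such that each old vertex $u$ has an unused edge to some $r_u\in R$. Partition the old vertices into $O_\epsilon(\log^2n)$ classes according to the pair $(y_u,r_u)$.

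For a class $A$, let $G_A$ consist of the unused old edges with tail in $A$. It has no copy of $H-v$ with $W$ in $A$ and all edges directed away from $W$, since the process could otherwise continue. In any subgraph of $G_A$ of order $m$, some bipartition $(X,Y)$ has at least a quarter of the edges directed from $X\cap A$ to $Y$. So the subgraph has at most $4z(m,H-v)$ edges, and $\den(G_A)\le4Z$. The graph $G'$ of all unused old edges therefore has $\den(G')=O_\epsilon(Z\log^2n)$. Apply Lemma \ref{star} to $G'$, using further new vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $v$ be the vertex in the definition of a critical graph. Fix $\alpha>0$ with $D(n,H)\ge n^{2\alpha}$ for large $n$. For $m\le n^\alpha$ we have $z(m,H-v)/m\le n^\alpha$, and for larger $m$ we can use criticality. Together these give $Z=o(D(n,H)/\log^2n)$. The upper bound now follows from Proposition \ref{balance}, and the lower bound is \eqref{kappalow}.

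Suppose that $H$ is $\delta$-edge-connected, and let $m\le n$. Let $G$ consist of an extremal $H$-free graph on a set $A$ of size $m$, together with $n-m$ isolated vertices. A copy of $H$ in $G\vee\overline{K_k}$ that has an old edge meets $A$ but does not lie inside $A$. So it uses at least $\delta$ of the $km$ edges that leave $A$. Hence \eqref{kappalow} holds with $\ex(m,H)/m$ in place of $\ex(n,H)/n$.
\end{proof}

We can now deduce the first half of Theorem \ref{values}. Deleting a vertex from $C_{2\ell}$ leaves a path, for which $z=O(n)$. So even cycles are critical, with $\delta/(e-\delta)=1/(\ell-1)$. They are $2$-edge-connected, and matching-friendly for $\ell\ge3$.

For $H=K_{3,3}$ we have $\ex(n,H)\sim\frac12n^{5/3}$ by Brown \cite{Br} and F\"uredi \cite{Fu}, while $z(n,H-v)=O(n^{3/2})$. Hence $\kappa(n,H)\sim\frac14n^{2/3}$, and this dominates $\sqrt{2b(n,H)}$.

Let $H=K_{2,t}$. Then $\ex(n,H)\le(\frac12+o(1))\sqrt{t-1}\,n^{3/2}$; see \cite{Bo}. Proposition \ref{balance} with $d=t$ gives $\kappa(n,H)\le(\frac12+o(1))\sqrt{(t-1)n}$. All pieces are connected, a single edge costs $t-1$, and a path with two edges costs $0$. It is well known that a connected graph splits into such paths and at most one edge. So $b(n,H)=(t-1)\lfloor n/2\rfloor$, the maximum being attained by a matching. This time the second term dominates.

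\section{A graph that is not matching-friendly}\label{torus}

Janzer's graph $H_{k,\ell}$ has vertices $x_{i,j}$ for $1\le i\le4k$ and $j\in\mathbb Z_{2\ell}$. Its edges are $x_{1,j}x_{1,j+1}$ and $x_{4k,j}x_{4k,j+1}$, the edges $x_{2i-1,j}x_{2i,j}$ for $1\le i\le2k$, and the edges $x_{2i,j}x_{2i+1,j\pm1}$ for $1\le i<2k$. He proved \cite{Ja} that $\ex(n,H_{k,\ell})=O(n^{4/3+\epsilon})$ when $0<\epsilon<1/6$, $k\ge1/\epsilon$ and $\ell\ge16k/\epsilon$. So Theorem \ref{friendly} follows from Theorem \ref{main} and the next lemma.

\begin{lemma}
For $k,\ell\ge2$, the graph $H_{k,\ell}$ is not matching-friendly.
\end{lemma}

\begin{proof}
Rename the vertices as $y_{a,j}$ with $a\in\mathbb Z_{4k}$. Let $y_{0,j}=x_{1,j}$ and $y_{2k,j}=x_{4k,j}$. For $1\le a<2k$, let $(y_{a,j},y_{-a,j})$ be $(x_{2a+1,j},x_{2a,j})$ if $a+j$ is even, and the reverse pair otherwise. The edges are then the \emph{row edges} $[a,j]=y_{a,j}y_{a,j+1}$ and the \emph{rungs} $y_{a,j}y_{a+1,j}$ with $a+j$ even. This is a hexagonal tiling of a torus. Colour $[a,j]$ red if $a+j$ is even, and blue otherwise.

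Suppose that deleting an independent set $I$ leaves a non-empty matching $M$ and isolated vertices. Every edge outside $M$ has exactly one end in $I$. So along any cycle, successive edges of $M$ are separated by a positive even number of other edges. Thus an even cycle that contains an edge of $M$ contains such edges in positions of both parities. In a hexagon they are opposite.

Suppose that $M$ contains an edge of row $a$. The row is an even cycle, so $M$ contains a red edge $[a,j]$ and a blue edge $[a,j']$. Passing repeatedly to opposite edges of hexagons, we find that $M$ contains $[a+i,j+i]$ and $[a+i,j'-i]$ for all $i$. As $j'-j$ is odd, these two edges are adjacent for some $i$, which is impossible.

So $M$ consists of rungs. But the rungs and the red edges form disjoint even cycles, and on each of these all rungs have positions of the same parity. This is again a contradiction.
\end{proof}

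\section{Non-bipartite graphs: weightings}\label{weights}

From now on $\chi\ge3$. Let
\[\rho=\min_I\frac{e(H-I)}{\sum_{x\in I}\deg x}>0,\]
where $I$ ranges over the non-empty independent sets of $H$. Consider the maps that send an optimal $I$ to one point $i$ and everything else to $0$, and the map that sends everything to $0$. They show that a feasible weighting can be \emph{topped up}: we may raise each $w(0i)$ by any $t_i\ge0$, provided that we raise $w(00)$ by at least $\rho\sum t_i$. In particular,
\begin{equation}\label{mono}
\text{if $w_{x,c}$ is feasible and $c'\ge\max\{c,2\rho\}$, then $w_{x,c'}$ is feasible.}
\end{equation}

For each pair $1\le i<j$, take with coefficient $x_ix_j$ a map that sends one edge of $H$ to $ij$ and all other vertices to $0$. The sum has $w(0i)\le hx_i$ and $w(00)\le e$. Topping up shows that for large $c$ every $w_{x,c}$ is feasible. For $x=(1,0,\dots,0)$ and $c>0$, feasibility forces $c^2/2\ge\rho c$. Finally, the feasible weightings form a closed cone. So $c_H$ exists, and $c_H\ge2\rho$.

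For $K_r$ we have $2\rho=r-2$. The sum just constructed has $w(0i)\le2\rho x_i$ and $w(00)\le\rho\sum_iw(0i)$, so it can be topped up to $w_{x,2\rho}$. For $C_{2\ell+1}$ we have $2\rho=1/\ell$. Send one vertex to $0$ and the others alternately to $1$ and $2$, with coefficient $x_1x_2/(2\ell-1)$. Then $w(0i)\le x_i/\ell$ and $w(00)=0$, and we can top up again. Hence $c_{K_r}=r-2$ and $c_{C_{2\ell+1}}=1/\ell$. The second half of Theorem \ref{values} thus follows from Theorem \ref{main}.

The definition of $c_H$ involves only complete multipartite uncovered graphs. We pass to arbitrary graphs by a random form of the symmetrization of Zykov and of Motzkin and Straus. Symmetrization was applied to fractional clique problems in \cite{BHKNW,BaWi}.

\begin{lemma}\label{frac}
Let $G$ be a graph on a set $V$ of size $n$, and let $Q$ be a disjoint set of size $k$. For $v\in V$ let $\alpha_v\le1$ satisfy $\alpha_vk\ge c_Hn$. Let $w$ be $1$ on the edges of $G$ and on the pairs in $Q$, $\alpha_v$ on the pairs from $v$ to $Q$, $1/2$ on the loops in $Q$, and $0$ elsewhere. Then $w$ is feasible.
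\end{lemma}

\begin{proof}
The weighting given by the edges of $K_\chi$ is feasible: average a proper colouring of $H$ over all permutations of the colours, and rescale. So we may assume that $G$ is $K_\chi$-free.

Start with the probability vector $x_v=1/n$ on $V$. While its support contains two non-adjacent vertices $u,v$, replace $(x_u,x_v)$ by $(x_u+x_v,0)$ with probability $x_u/(x_u+x_v)$, and by $(0,x_u+x_v)$ otherwise. This preserves the expectation of each coordinate. It also preserves that of $x_ax_b$ for each edge $ab$ of $G$, since at most one factor changes.

The final vector $x$ is supported on a clique, so on at most $\chi-1$ vertices. Thus $w_{x,c_H}$ is a feasible weighting of $V\cup\{0\}$, and so is $n^2\,\mathbb Ew_{x,c_H}$. The latter is $1$ on the edges of $G$, $c_Hn$ on each pair $0v$, $c_H^2n^2/2$ on $00$, and $0$ elsewhere. Since
\[\rho n(k-c_Hn)\le(k^2-c_H^2n^2)/2,\]
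we can top it up to $\alpha_vk$ on $0v$ and $k^2/2$ on $00$. Finally, in each map, send the vertices that go to $0$ to independent uniform vertices of $Q$ instead, and take expectations.
\end{proof}

\section{Non-bipartite graphs: upper bound}

Here we consider sequences of graphs of growing order $N$. For a weighting $w$ of $V(\Gamma)$ with values in $[0,1]$, write $\Gamma\approx w$ if $e_\Gamma(A,B)=w(A,B)+o(N^2)$ uniformly over disjoint sets $A,B$.

\begin{lemma}\label{round}
If $\Gamma\approx w$ and $w$ is feasible, then $\Gamma$ has a packing that covers all but $o(N^2)$ edges.
\end{lemma}

\begin{proof}
Fix $d>0$ and a much smaller $\xi>0$. Take a $\xi$-regular equipartition $U_1,\dots,U_t$ of $\Gamma$, where $t\ge1/\xi$ is bounded. Contracting the parts turns $w$ into a feasible weighting $\bar w=\sum\lambda_\psi\psi(H)$ of $\{1,\dots,t\}$, with $\bar w(ij)=e_\Gamma(U_i,U_j)+o(N^2)$ for $i\ne j$. Loops, irregular pairs and pairs of density below $d$ carry weight $O(dN^2)$. Discard each $\psi$ that uses one of them. The remaining coefficients sum to $e(\Gamma)/e-O(dN^2)$.

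Spread each remaining $\lambda_\psi$ evenly over the embeddings of $H$ that put every $x$ in $U_{\psi(x)}$. For an edge $xy$ of $H$, apply the counting lemma to $H$ and to two copies of $H$ glued along $xy$. This gives the first two moments of the number of embeddings that extend a given image of $xy$. They show that the image of $xy$ is within total variation distance $d$ of a uniform edge of its pair.

Were it exactly uniform, each edge of $\Gamma$ would receive weight at most $1+o(1)$. So the amounts by which edges exceed weight $1$ sum to $O(dN^2)$. Remove these excesses by decreasing the weights of copies, at a total loss of $O(dN^2)$. Now apply Theorem \ref{hr}, and let $d\to0$.
\end{proof}

The rest of this section adapts the method of \cite{BKLO}. We first make the maximum degree of the uncovered graph small, and then push that graph into a small clique.

\begin{lemma}\label{degree}
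Fix $\mu>0$ and $C$. Let $w$ be as in Lemma \ref{frac}, with $k\le Cn$. Suppose that $\Gamma\approx w$ and that every vertex of $\Gamma$ has at least $c_Hn$ neighbours in $Q$. Then for large $n$ there is a packing in $\Gamma$ whose uncovered graph has maximum degree at most $\mu n$.
\end{lemma}

\begin{proof}
Let $I$ attain $\rho$. Then $\sum_{v\notin I}|N(v)\setminus I|=2\rho\sum_{v\notin I}|N(v)\cap I|$. So for some $v\notin I$ the independent set $S=N(v)\cap I$ is non-empty and satisfies $|N(v)\setminus S|\le2\rho|S|\le c_H|S|$.

Let $T$ be a large constant, and split the edges of $\Gamma$ at random into $\Gamma_1,\dots,\Gamma_T$. By Chernoff's inequality we may assume that $\Gamma_i\approx w/T$, and that all degrees into $V$ and into $Q$ are divided equally up to $o(n)$.

We claim that for any set $X$ of $o(n)$ vertices, $\Gamma_i$ has a packing that leaves $o(n^2)$ edges uncovered, of which $o(n)$ are at each vertex of $X$. Treat the vertices $x\in X$ in turn. For as long as possible, remove copies of $H$ with $v$ at $x$, with $S$ in $V\setminus X$, and with all other vertices in $Q\setminus X$. Then do the same with all vertices other than $v$ in $Q\setminus X$.

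Altogether $o(n^2)$ edges are removed, so the remaining graph always satisfies $\approx w/T$. On the pairs that meet $Q$, the weights $w/T$ are bounded away from $0$. By the counting lemma, the first phase therefore continues while $x$ has linearly many uncovered edges both to $V$ and to $Q$. If $\xi n$ edges to $V$ remain, then at most $n/T-\xi n+o(n)$ have been used. By the choice of $S$, at least $c_H\xi n-o(n)$ edges to $Q$ then remain. So the first phase leaves $o(n)$ edges from $x$ to $V$. Similarly the second leaves $o(n)$ edges to $Q$. Applying Lemma \ref{round} to what is left proves the claim.

For $i=1,\dots,T$, apply the claim to $\Gamma_i$ with $X=X_1\cup\dots\cup X_{i-1}$. Let $X_i$ be the set of vertices left with more than $\mu n/(2T)$ edges of $\Gamma_i$. These sets have size $o(n)$ and are disjoint. So every uncovered degree is at most $\mu n/2+(n+k)/T+o(n)\le\mu n$.
\end{proof}

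Now let $G$ be a graph on a set $V$ of size $n$. Let $k\ge(c_H+\epsilon)n$, and suppose that $G\vee K_k$ is $H$-divisible. We must decompose this graph. By Theorem \ref{gust} we may assume $k\le n/\epsilon_0$. Choose constants $\mu\ll p\ll\eta\ll\epsilon$, each small in terms of $H$ and those to its right.

Let $R$ be a set of $m=\lfloor\eta n\rfloor$ new vertices, and let $K_R$ be the clique on it. Let $Q$ be the set of the other new vertices, and put $Y=V\cup Q$. Form a graph $B$ by taking each edge between $Y$ and $R$ independently with probability $p$. With high probability, in $B$ each vertex of $Y$ has $(1+o(1))pm$ neighbours, any two have $(1+o(1))p^2m$ common neighbours, and each vertex of $R$ has $O(pn)$ neighbours. Also, with high probability Lemma \ref{degree} applies to $(G\vee K_k)-B-K_R$. Here $V\cup R$ takes the place of $V$, with $\alpha_v=1$ on $V$ and $\alpha_v=1-p$ on $R$. So it remains to decompose an $H$-divisible graph $L\cup B\cup K_R$ with $\Delta(L)\le2\mu n$.

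\emph{Construction 1. Covering $L$.} For each edge $uv$ of $L$, choose $h-2$ vertices of $R$ that form a clique with $u$ and $v$, all of whose other edges are unused edges of $B\cup K_R$. Put a copy of $H$ through $uv$ in this clique. Never choose a vertex that has already been chosen $\sqrt\mu\,n$ times. This rule excludes $O(\sqrt\mu\,n)$ vertices and keeps the maximum degree of the used edges at $O(\sqrt\mu\,n)$. Each choice starts from at least $p^2m/2$ candidates, so it can always be made.

\emph{Construction 2. Partitioning the neighbourhoods.} For $y\in Y$, let $N_y\subseteq R$ be its uncovered neighbourhood. Its size is at least $pm/2$ and is a multiple of $g$. So it is a sum of degrees of vertices of $H$, with repetitions allowed. Let $F_y$ be a disjoint union of cliques with these orders. We shall place the graphs $F_y$ on the sets $N_y$ one at a time, on unused edges.

When we reach $y$, let $E_y$ be the graph of edges inside $N_y$ that have been used so far. If $\Delta(E_y)>pm/(8h)$, stop. Otherwise repeated use of Theorem \ref{ss} gives $t=\lfloor pm/(8h^2)\rfloor$ edge-disjoint copies of $F_y$ on $N_y$ that avoid $E_y$. Choose one of them uniformly at random.

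Fix $y$ and $u\in N_y$. There are $O(pn)$ vertices $y'\ne y$ with $u\in N_{y'}$. For each of them, whatever the earlier choices, the probability that $F_{y'}$ joins $u$ to $N_y$ is at most $|N_y\cap N_{y'}|/t=O(p)$. By Chernoff's inequality, the degree of $u$ in $E_y$ is $O(p^2n+\sqrt\mu\,n)$, except with exponentially small probability. This is less than $pm/(8h)$. So with positive probability we never stop.

\emph{Construction 3. Covering $B$.} Let $K$ be a clique of $F_y$, of order $\deg x$, where $x\in V(H)$. Send $x$ to $y$ and $N(x)$ to $K$. The edges of $H$ inside $N(x)$ are supplied by $K$. Each vertex of $R$ lies in $O(pn)$ such cliques. So we can extend all these maps to edge-disjoint copies of $H$ by choosing the other vertices in $R$ as in Construction 1, with $\sqrt p$ in place of $\sqrt\mu$.

All edges that meet $Y$ are now covered. The uncovered graph on $R$ is $H$-divisible and has minimum degree $m-O(\sqrt p\,n)$, so Theorem \ref{gust} decomposes it. This proves the upper bounds in Theorem \ref{main}.

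\section{Non-bipartite graphs: lower bound}\label{nblower}

Suppose first that $c_H=2\rho$. Choose $n'\equiv1\pmod{2e}$ with $n-2e<n'\le n$. By Theorem \ref{gust}, the graph $K_{n'}$ with the edges of one $K_{2e,2e}$ deleted is the union of a packing. Regard it as a packing of order $n$, and let a design of order $n'+k$ contain it. Then $k\ge1$, since $H$ is not bipartite. All but $O(1)$ of the added copies have no edge inside $K_{n'}$. By the definition of $\rho$,
\[\binom k2\ge\rho\,(kn'-O(1)).\]
Hence $f(n;H)\ge2\rho n-O(1)$.

Now suppose that $2\rho<c<c_H$, and choose $x$ so that $w_{x,c}$ is not feasible. Split $n$ vertices into parts $V_i$ of size $x_in+O(1)$, and put a design on all but $O(1)$ vertices of each part. Assume that for infinitely many $n$ this packing can be completed with $k\le cn$ new vertices. Along a subsequence, $k/n\to c'\in[0,c]$.

Map $V_i$ to $i$ and the new vertices to $0$. The added copies, each with coefficient $n^{-2}$, give feasible weightings that converge to $w_{x,c'}$. So $w_{x,c'}$ is feasible. By \eqref{mono} so is $w_{x,c}$, a contradiction. Thus $f(n;H)>cn$ for all large $n$, and the proof of Theorem \ref{main} is complete.

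\section{Outlook}\label{outlook}

The main problem that we leave open is to evaluate $\kappa(n,H)$ when $H$ is not critical. The constant $\delta/(e-\delta)$ can then be wrong. Let $H$ be $K_{3,3}$ with a pendant edge, so that $\ex(n,H)=\ex(n,K_{3,3})+O(n)$. Use Proposition \ref{balance} with $d=3$, and the proof of \eqref{kappalow} with a $K_{3,3}$-free graph $G$. They give $f(n;H)\sim\frac37\ex(n,H)/n$, whereas $\delta/(e-\delta)=\frac19$. Does $\kappa(n,H)/D(n,H)$ converge for every bipartite $H$ with a cycle?

If the K\H{o}v\'ari--S\'os--Tur\'an exponent is correct for $K_{s,s}$, then this graph is critical, and $f(n;K_{s,s})\sim D(n,K_{s,s})/(s-1)$ for $s\ge3$. Can this be proved without knowing the exponent?

For cliques and odd cycles we found $c_H=2\rho$, so the hardest packings are essentially designs. It would be interesting to know which graphs have this property. For cliques one may also hope to remove the error term. For large $n$, does every $K_r$-packing of order $n$ extend to a design of every divisible order $N\ge(r-1)n+1$?

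\end{document}
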